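\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\sign}{\operatorname{sgn}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Dbar}{{\mathcal R}}
\newcommand{\Had}{{\mathcal H}}
\newcommand{\R}{{\mathbb R}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Lower bounds on maximal determinants\\
of $\pm1$ matrices\\
via one-step bordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $D(n)$ for the largest determinant of a $\{\pm1\}$-matrix of order
$n$, and put $\Dbar(n) := D(n)/n^{n/2}$. By computing one expectation, we
show that $\Dbar(n+1) > (2/(\pi e))^{1/2}\,\Dbar(n)$ for every $n \ge 1$.
Hence $\Dbar(n) \ge (2/(\pi e))^{d/2}$ whenever $n-d$ is the order of a
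Hadamard matrix and $d \ge 0$.

Brent, Osborn and Smith proved the last inequality for $d \le 3$ and for
large $n$, and conjectured it in general. It implies their theorem that
$\Dbar(n) > 0.07\,(0.352)^d$ for all $n$. Our proof uses no tail
inequalities, no perturbation bounds for determinants, no information about
gaps between Hadamard orders, and no machine computation.
\end{abstract}

\section{Introduction}\label{sec:intro}

For $n \ge 1$, let $D(n)$ denote the largest determinant of an $n \times n$
matrix with entries $\pm1$.\footnote{Allowing all entries in $[-1,1]$ gives
the same maximum, because a determinant is an affine function of each entry.}
Hadamard's inequality~\cite{Hadamard} says that the ratio
$\Dbar(n) := D(n)/n^{n/2}$ is at most $1$. Equality holds just when $n$ lies
in the set $\Had$ of orders of Hadamard matrices, and the \emph{Hadamard
conjecture} asserts that $\Had$ contains every positive multiple of $4$.
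We are concerned with how small $\Dbar(n)$ can be when $n = h+d$, where
$h \in \Had$ and $d \ge 0$.

Brent, Osborn and Smith~\cite{BOS12} proved that $\Dbar(n) \ge \kappa_d$ for
a positive constant $\kappa_d$ independent of $n$. Taking $h \le n$ to be
maximal, they obtained
\begin{equation}\label{eq:old}
\Dbar(n) > 0.07\,(0.352)^d > 3^{-(d+3)}
\end{equation}
for all $n$. They also proved
\begin{equation}\label{eq:main}
\Dbar(n) \ge \left(\frac{2}{\pi e}\right)^{d/2}
\end{equation}
when $d \le 3$, or when $h$ is large in terms of $d$, and conjectured that it
always holds. We prove~\eqref{eq:main} without restriction. As
$(2/(\pi e))^{1/2} > 0.48$, this includes~\eqref{eq:old}.

The method of~\cite{BOS12} is to attach $d$ random columns and $d$ matching
rows to a Hadamard matrix, all at once. Most of the effort then goes into the
determinant of a random $d \times d$ Schur complement. The proof
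of~\eqref{eq:old} combines Hoeffding's inequality, bounds for diagonally
dominant matrices, results on gaps between Hadamard orders, and computer
calculations. The same authors later found a shorter argument~\cite{BOS16},
based on an exact variance formula and the inequalities of Chebyshev and
Ostrowski. It gives~\eqref{eq:main} up to a factor $1-d^2(\pi/(2h))^{1/2}$,
so it is informative only for $h > \pi d^4/2$; the cases $d \le 3$ are
treated separately. In~\cite{BOS14}, with further tools, they
proved~\eqref{eq:main} for maximal $h$ and all $n$ above a threshold
independent of $d$, and restated the conjecture.

We attach one row and one column at a time, so the Schur complement is a
scalar. Given a matrix $A$, the new column is a random sign vector $x$, and
the new row is determined by $y = \sign(A^Tx)$. For a Hadamard matrix $A$
this is the classical construction of Brown and Spencer~\cite{BS} and
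Best~\cite{Best} (see also \cite[\S2.5]{AS} and \cite[Ch.~15]{ES}), and it is
the case $d=1$ of~\cite{BOS12}. It might seem that the step cannot be
repeated, since the enlarged matrix no longer has orthogonal columns. Our
observation is that orthogonality plays no part. For \emph{every}
$\{\pm1\}$-matrix $A$, the mean of $xy^T$ is a scalar multiple of $A$, and
this cancels the $A^{-1}$ in the Schur complement.

Consecutive maximal determinants have been compared before. The
deterministic bordering in~\cite[Lemma~7]{BO} gains a factor $2$ at each
step. Closest to our Theorem~\ref{thm:step} is a result of
Nevskii~\cite{Nevskii}, who relates the ratio of consecutive maximal
$\{0,1\}$-determinants to the least norm of a linear interpolation projector
on a cube. In our notation, a lower bound on that norm gives him
$D(m+1)/D(m) > e^{-1}\sqrt{m-2}-1$. Iterating this would establish the
existence of $\kappa_d$, but with a loss of about $e^{-3/2} \approx 0.223$
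per step, which is too much for~\eqref{eq:old} or~\eqref{eq:main}.

Three elementary lemmas are proved in \S\S\ref{sec:Schur}--\ref{sec:lemmas},
and the lower bounds in~\S\ref{sec:bounds}. The only outside result used is
Wallis's product for~$\pi$.

\section{The Schur complement}\label{sec:Schur}

We need the Schur complement formula only for a border of width one.

\begin{lemma}\label{lemma:Schur}
If $A \in \R^{m\times m}$ is nonsingular and $x, y \in \R^m$, then
\[
\det\begin{bmatrix} A & x\\ -y^T & 1\end{bmatrix}
 = \det(A)\,(1 + y^TA^{-1}x).
\]
\end{lemma}
\begin{proof}
Adding $y^TA^{-1}\,[\,A \;\; x\,]$ to the last row preserves the determinant
and turns that row into $(0,\ldots,0,\,1+y^TA^{-1}x)$.
\end{proof}

\section{Notation and auxiliary results}\label{sec:lemmas}

Expectation is written $E(\cdot)$. We put $\sign(t) = 1$ for $t \ge 0$ and
$\sign(t) = -1$ for $t<0$. For an integer $m \ge 1$, with
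$k = \lfloor m/2\rfloor$, let
\[
p_m := 4^{-k}\binom{2k}{k} = \prod_{j=1}^k \frac{2j-1}{2j}\,,
\qquad g(m) := 1 + mp_m .
\]
As in~\cite{BOS12}, $c := \sqrt{2/\pi}$.

The next lemma is the familiar calculation of the correlation between one
vote and the majority; see for example~\cite{ODonnell}.

\begin{lemma}\label{lemma:majority}
Fix $a \in \{\pm1\}^m$, and let $x$ be uniformly distributed on
$\{\pm1\}^m$. Then $E(x_i\sign(a^Tx)) = p_m a_i$ for $1 \le i \le m$.
\end{lemma}
\begin{proof}
Write $a^Tx = a_ix_i + S$, where $S$ is a sum of $m-1$ independent fair signs
and is independent of $x_i$. With $S$ fixed, the average of
$x_i\sign(a^Tx)$ over $x_i = \pm1$ is
\[
\frac{a_i}{2}\bigl(\sign(S+1)-\sign(S-1)\bigr).
\]
This equals $a_i$ if $S \in \{-1,0\}$, and vanishes otherwise. The event
$S \in \{-1,0\}$ has probability $2^{-2k}\binom{2k}{k}$ if $m = 2k+1$, and
$2^{1-2k}\binom{2k-1}{k}$ if $m=2k$. In each case this is $p_m$.
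\end{proof}

\begin{lemma}\label{lemma:Wallis}
For $m \ge 1$ we have $p_m > c/\sqrt{m+1}$ and $g(m) > c\sqrt{m+1}$.
\end{lemma}
\begin{proof}
By Wallis's product,
\[
(m+1)p_m^2 \ge (2k+1)p_m^2
 = \prod_{j=1}^k\left(1-\frac1{4j^2}\right)
 > \prod_{j=1}^\infty\left(1-\frac1{4j^2}\right) = \frac2\pi\,.
\]
Since $p_m \le 1$, it follows that $g(m) \ge (m+1)p_m > c\sqrt{m+1}$.
\end{proof}

\section{Lower bounds on $D(n)$ and $\Dbar(n)$}\label{sec:bounds}

Theorem~\ref{thm:step} is the bordering step, and Theorem~\ref{thm:main}
iterates it.

\begin{theorem}\label{thm:step}
For every $m \ge 1$,
\[
D(m+1) \ge g(m)\,D(m).
\]
\end{theorem}
\begin{proof}
Since $D(1)=1$, we may assume by induction that $D(m)>0$. Choose
$A = (a_{ij}) \in \{\pm1\}^{m\times m}$ with $\det(A) = D(m)$. Let $x$ be
uniformly distributed on $\{\pm1\}^m$, and define $y \in \{\pm1\}^m$ by
\[
y_j := \sign\Bigl(\sum_{i=1}^m a_{ij}x_i\Bigr).
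\]
Lemma~\ref{lemma:majority}, applied to column $j$ of $A$, gives
$E(x_iy_j) = p_ma_{ij}$. In other words $E(xy^T) = p_mA$, and therefore
\[
E(y^TA^{-1}x) = \Tr\bigl(A^{-1}E(xy^T)\bigr) = p_m\Tr(A^{-1}A) = mp_m .
\]
Thus the $\{\pm1\}$-matrix of order $m+1$ in Lemma~\ref{lemma:Schur} has
expected determinant $g(m)D(m)$. For some $x$, its determinant is at least
this large.
\end{proof}

\begin{theorem}\label{thm:main}
For every $m \ge 1$ we have $\Dbar(m+1) > (2/(\pi e))^{1/2}\,\Dbar(m)$.
Consequently, if $h \in \Had$, $d \ge 0$ and $n = h+d$, then
\[
\Dbar(n) \ge \left(\frac{2}{\pi e}\right)^{d/2} > 0.07\,(0.352)^d
 > 3^{-(d+3)},
\]
and the first inequality is strict if $d \ge 1$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:step}, Lemma~\ref{lemma:Wallis} and the inequality
$(1+1/m)^m < e$ give
\[
\frac{\Dbar(m+1)}{\Dbar(m)}
 \ge \frac{g(m)}{\sqrt{m+1}}\left(1+\frac1m\right)^{-m/2}
 > \frac{c}{\sqrt e} = \left(\frac2{\pi e}\right)^{1/2} > 0.48 .
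\]
Apply this for $m = h,\ldots,n-1$, starting from $\Dbar(h)=1$.
\end{proof}

\begin{remark}
This completes the proof of~\eqref{eq:old} and~\eqref{eq:main}, and shows
that $\kappa_d = (2/(\pi e))^{d/2}$ is admissible for all $d$. Under the
Hadamard conjecture one can always take $d \le 3$, and then
$\Dbar(n) \ge (2/(\pi e))^{3/2} > 1/9$ for all~$n$.
\end{remark}

Some bounds in~\cite{BOS12} are normalized by a power of $h$ instead of
$n^{n/2}$. These also follow from Theorem~\ref{thm:step}.

\begin{corollary}\label{cor:D}
If $h \in \Had$, $d \ge 1$ and $n=h+d$, then
\begin{equation}\label{eq:D1}
D(n) \ge h^{h/2}g(h)^d > \left(\frac2\pi\right)^{d/2}h^{n/2}.
\end{equation}
If also $d \le 3$ or $d^2 \le \pi h$, then
\begin{equation}\label{eq:D2}
\frac{D(n)}{h^{h/2}} > \left(\frac{2n}{\pi}\right)^{d/2}.
\end{equation}
\end{corollary}
\begin{proof}
The sequence $mp_m$ is nondecreasing, since $p_{m+1} = p_m$ for even $m$ and
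$(m+1)p_{m+1} = mp_m$ for odd $m$. Hence $g(m) \ge g(h)$ for $m \ge h$, and
\eqref{eq:D1} follows from Theorem~\ref{thm:step} and
Lemma~\ref{lemma:Wallis}.

Put $\mu := hp_h$, so that $\mu \ge p_1 = 1$. Lemma~\ref{lemma:Wallis} gives
$\mu^2 > c^2h^2/(h+1)$, which is at least $c^2(h-1)$ and at least
$c^2h/2 = h/\pi$. Thus $\pi\mu > \max(3,\sqrt{\pi h}) \ge d$, and
\[
g(h)^2 = 1+\mu^2+2\mu > c^2h + 2\mu = c^2(h+\pi\mu) > c^2n .
\]
Substituting this in the first inequality of~\eqref{eq:D1}
gives~\eqref{eq:D2}.
\end{proof}

\begin{remark}
We can now account for all four theorems of~\cite{BOS12}.
\begin{enumerate}
\item Theorem~1 there is~\eqref{eq:D2} under the hypothesis
$h \ge (e(\pi/2)^{d/2}(d-1)!+d)^2$, which implies $h > d^2$. Corollary~1 there
contains the case $d \le 3$ of~\eqref{eq:D2}.
\item Theorems~2 and~3 there assume $h \ge 16d^3\ln h$ and $h \ge 6d^3$
respectively, and give lower bounds on $D(n)/h^{n/2}$ that do not exceed
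$(2/\pi)^{d/2}$. Both bounds follow from~\eqref{eq:D1}.
\item The bounds on $\Dbar(n)$ in Theorems~3--4 and Corollaries~1--5 there
follow from our Theorem~\ref{thm:main}.
\end{enumerate}
Inequality~\eqref{eq:D1} also removes the last factor from the bound
$D(n) \ge h^{h/2}g(h)^d\,(1-d^2/g(h))$ of~\cite[\S3]{BOS16}.
\end{remark}

\end{document}
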